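\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz-cd}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Daugavet property and rotund renormings]{Daugavet property and rotund
renormings of Banach algebras of holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Banach space with the Daugavet property can be midpoint locally
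uniformly rotund (MLUR), and that it can be uniformly rotund in every direction
(URED). In fact, every separable uniform algebra with the Daugavet property, the
disc algebra for instance, has arbitrarily small renormings of either kind which
keep this property. It follows that every separable Banach space containing
$C[0,1]$ has an equivalent MLUR norm, and an equivalent URED norm, with the
Daugavet property. Moreover, we construct a smooth Schur space with the Daugavet
property which is both MLUR and URED. This improves the recent strictly convex
example of S.~Dantas, J.~K.~Kaasik and Y.~Perreau, and it determines which of the
classical rotundity properties are compatible with the Daugavet property.
\end{abstract}
\maketitle

\section{Introduction}

Banach spaces are complex unless we say otherwise. We write $B_X$ for the open
unit ball of a Banach space $X$ and $S_X$ for its unit sphere. The Banach algebra
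of bounded holomorphic functions on a connected open set $V\subset X$ is denoted
by $\Ho^\infty(V)$, and $\A_u(B_X)$ consists of the uniformly continuous members
of $\Ho^\infty(B_X)$. A real or complex Banach space $X$ has the \emph{Daugavet
property} if $\|I+T\|=1+\|T\|$ for all rank-one operators $T$ on $X$. By
\cite[Lemma 2.1]{KSSW}, this happens if and only if, given $x\in S_X$ and
$\eta>0$, every slice of the closed unit ball contains a point $y$ with
$\|x+y\|>2-\eta$. Hence, to prove the Daugavet property, it is enough to find,
for all $x\in S_X$, all $y$ in a dense subset of $S_X$, all continuous
real-linear functionals $\varphi$ and all $\eta>0$, an element $y'\in X$ with
\begin{equation}\label{eq:D}
\|y'\|\leq 1+\eta,\qquad \|x+y'\|\geq 2-\eta,\qquad
\varphi(y')\geq\varphi(y)-\eta .
\end{equation}
We shall be concerned with two strengthenings of strict convexity, both of which
pass to subspaces. The space $X$ is \emph{midpoint locally uniformly rotund} (for
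short, MLUR) if $x\in S_X$ and $\|x\pm h_m\|\to1$ imply $\|h_m\|\to0$. It is
\emph{uniformly rotund in every direction} (for short, URED) if $\|x_m\|\to1$ and
$\|x_m\pm z\|\to1$ imply $z=0$. Here and below, $\pm$ means that the condition
holds for both signs.

The present work is motivated by the problem of how rotund a Banach space with
the Daugavet property can be. Such a space is never weakly locally uniformly
rotund \cite{KMMP}. In the other direction, V.~Kadets \cite{Kadets} found an
incomplete strictly convex normed space with the Daugavet property. Later,
T.~A.~Abrahamsen, P.~H\'ajek, O.~Nygaard, J.~Talponen and S.~Troyanski
\cite{AHNTT} gave an MLUR renorming of $C[0,1]$ in which $\|I-P\|=1+\|P\|$ holds
for weakly compact \emph{projections} $P$. O.~Nygaard and M.~P\~oldvere \cite{NP}
showed that URED is incompatible even with the diameter two property when there
is a norm-one projection onto a proper subspace of finite codimension. A strictly
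convex Banach space with the Daugavet property was found only very recently, by
S.~Dantas, J.~K.~Kaasik and Y.~Perreau \cite{DKP}. It is a smooth renorming of
$L_1$ built from an ergodic transformation, and they observe that it is not MLUR.
As far as we know, it has remained open whether a space with the Daugavet
property can be MLUR, and whether it can be URED. We answer both questions in the
affirmative.

Our treatment of uniform algebras is related to the way in which M.~Jung \cite[Section 2]{Jung}, extending
results of P.~Wojtaszczyk \cite{Wo} and D.~Werner \cite{We}, obtains the Daugavet
property of $\A_u(B_X)$ and $\Ho^\infty(B_X)$. He shows that the boundary of the
algebra has no isolated points. Thus a function almost attains its norm at
infinitely many boundary points, and a second function can be changed at one of
them without leaving a given slice. We use the absence of isolated points to
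change a function along a whole finite orbit of boundary points at once. This
allows us to work with norms which couple the values at different points, and it
is the coupling that produces rotundity.

The paper is arranged as follows. In Section \ref{sec:MLUR} we prove the
modification lemma just described, and we exhibit an MLUR norm on the continuous
functions on the Cantor group in which every subspace with enough peak functions
has the Daugavet property (see Theorem \ref{thm:MLUR}). Section \ref{sec:URED}
does the same for URED (see Theorem \ref{thm:URED}). In Section \ref{sec:alg} we
apply these results to separable uniform algebras, in particular to algebras of
holomorphic functions (see Theorem \ref{thm:alg} and Corollary \ref{cor:holo}),
and to all separable spaces containing $C[0,1]$ (see Corollary \ref{cor:C01}). In
Section \ref{sec:all} we construct one space with the Daugavet property which is
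smooth, MLUR and URED (see Theorem \ref{thm:all}). As a byproduct, we decide for
every combination of the classical rotundity properties whether it is compatible
with the Daugavet property (see Corollary \ref{cor:chart}).

\section{An MLUR norm with the Daugavet property}\label{sec:MLUR}

Let us first fix some notation. Let $\Delta=(\mathbb Z/2\mathbb Z)^{\N}$ be the
Cantor group, written additively, with Haar probability $\Prob$. Notice that
$t+t=0$ for every $t\in\Delta$. Let $\Gamma_n$ be the finite subgroup of
sequences vanishing after the $n$-th coordinate, and let $U_n$ be the open
subgroup of sequences vanishing in the first $n$ coordinates. The group
$\Gamma=\bigcup_n\Gamma_n$ is countable and dense. For $f\in C(\Delta)$,
$g\in\Delta$ and $\mu\in\ell_1(\Gamma)$, put
\[
\tau_gf(t)=f(t+g),\qquad \mu*f=\sum_{\gamma\in\Gamma}\mu(\gamma)\tau_\gamma f,
\qquad p_\mu(f)=\|\mu*f\|_\infty .
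\]
Each $p_\mu$ is a translation invariant seminorm, and
\begin{equation}\label{eq:lip}
|p_\mu(f)-p_\nu(f)|\leq\|\mu-\nu\|_1\|f\|_\infty .
\end{equation}
Fix $0<\eps\leq1$. Let $\mu_0=\delta_0$ be the unit mass at $0$, and let
$(\mu_k)_{k\geq1}$ be a sequence of finitely supported elements which is dense in
the closed unit ball of the complex space $\ell_1(\Gamma)$. With $p_k=p_{\mu_k}$,
$\alpha_0=1$ and $\alpha_k=\eps2^{-k}$ for $k\geq1$, define
\[
N(f)=\sum_{k=0}^\infty\alpha_kp_k(f).
\]
This is a norm on $C(\Delta)$ with
$\|f\|_\infty\leq N(f)\leq(1+\eps)\|f\|_\infty$.

Given a compact space $K$, we call a closed complex subspace $W$ of $C(K)$
\emph{peaking} if for every nonempty open set $O\subset K$ and every $\theta>0$
there are $w\in W$ and $t\in O$ such that $w(t)=\|w\|_\infty=1$ and
$|w|\leq\theta$ on $K\setminus O$. This is a variant of the rich subspaces of
V.~Kadets and M.~Popov \cite{KP}. A closed real or complex subspace of
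$C(\Delta)$ is \emph{admissible} if it contains a peaking subspace.

\begin{theorem}\label{thm:MLUR}
The space $(C(\Delta),N)$ is MLUR, and each admissible subspace has the Daugavet
property in the norm $N$.
\end{theorem}

The proof needs two lemmas. The first one is the modification along orbits.
Averaging nested peak functions is a classical device in the theory of uniform
algebras (see \cite{CGK} for a related Urysohn type lemma). Here we interlace the
peak functions belonging to the different points of an orbit, so that their
averages have the same profile.

\begin{lemma}\label{lem:graft}
Let $W\subset C(\Delta)$ be peaking and let $\varphi$ be a continuous real-linear
functional on $W$. Let $n\in\N$, $\eta>0$, $c_0,\dots,c_r\in C(\Delta)$, and let
$O_0,\dots,O_r$ be nonempty open subsets of $\Delta$. Then there are $w\in W$ and
continuous $\Gamma_n$-invariant functions
$\psi_0,\dots,\psi_r\colon\Delta\to[0,1]$ with disjoint supports such that
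$\psi_k$ takes the value $1$ at some point of $O_k$ for each $k$, and
\[
\Big\|w-\sum_{k=0}^r\psi_kc_k\Big\|_\infty\leq\eta,\qquad\varphi(w)\geq-\eta .
\]
\end{lemma}

\begin{proof}
Let $c\in C(\Delta)$, let $O$ be a nonempty open set and let $\delta>0$. We claim
that there are $w\in W$ and a continuous $\Gamma_n$-invariant function
$\psi\colon\Delta\to[0,1]$, supported in $O+\Gamma_n$ and equal to $1$ at some
point of $O$, such that $\|w-\psi c\|_\infty\leq\delta$.

Fix $t_0\in O$, and take $q\geq n$ so large that $V_0:=t_0+U_q\subset O$ and that
$c$ oscillates by at most $\delta/2$ on each coset of $U_q$. The sets
$V_0+\gamma$ with $\gamma\in\Gamma_n$ are pairwise disjoint. Put $d=2^n$, and
choose $L\in\N$ and $\theta>0$ with $\|c\|_\infty(d\theta+2/L)\leq\delta/2$. Let
$\gamma_1,\dots,\gamma_{Ld}$ run through $\Gamma_n$ periodically, $L$ times. As
$W$ is peaking, we can choose inductively $w_j\in W$ with $\|w_j\|_\infty=1$ and
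nonempty clopen sets $V_j\subset V_{j-1}$, for $1\leq j\leq Ld$, such that
\[
|w_j|\leq\theta\ \text{ off } V_{j-1}+\gamma_j
\quad\text{and}\quad
|w_j-1|\leq\theta\ \text{ on } V_j+\gamma_j .
\]
Define
\[
w=\frac1L\sum_{j=1}^{Ld}c(t_0+\gamma_j)w_j,\qquad
\psi=\frac1{Ld}\sum_{j=1}^{Ld}\chi_{V_j+\Gamma_n}.
\]
Then $\psi=1$ on $V_{Ld}$. Outside $V_0+\Gamma_n$ we have $\psi=0$ and
$|w|\leq\|c\|_\infty d\theta$. Now let $s=t+\gamma$ with $t\in V_0$ and
$\gamma\in\Gamma_n$, and let $i$ be the largest index with $t\in V_i$, so that
$\psi(s)=i/(Ld)$. If $j\leq i$ and $\gamma_j=\gamma$, then
$|w_j(s)-1|\leq\theta$, and the number of such indices $j$ differs from $i/d$ by
at most $1$. For all other $j$, except possibly $j=i+1$, we have
$|w_j(s)|\leq\theta$. Therefore
\[
|w(s)-\psi(s)c(t_0+\gamma)|\leq\|c\|_\infty(d\theta+2/L)\leq\delta/2 .
\]
Since $|c(t_0+\gamma)-c(s)|\leq\delta/2$, the claim follows.

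Next, let $M\in\N$. Since $\Delta$ has no isolated points, each $O_k$ meets
infinitely many cosets of $\Gamma_n$. So there are nonempty open sets
$O_{k,l}\subset O_k$, for $0\leq k\leq r$ and $1\leq l\leq M$, such that the sets
$O_{k,l}+\Gamma_n$ are pairwise disjoint. Apply the claim to $c_k$ and $O_{k,l}$
to get $w_{k,l}$ and $\psi_{k,l}$, and put $w^l=\sum_kw_{k,l}$. Then
$\|w^l-\sum_k\psi_{k,l}c_k\|_\infty\leq(r+1)\delta$ for each $l$, and the
disjointness of the supports gives
\[
\Big\|\frac1M\sum_{l=1}^Mw^l\Big\|_\infty
\leq\frac{\max_k\|c_k\|_\infty}{M}+(r+1)\delta .
\]
If $M$ is large and $\delta$ is small, then $(r+1)\delta\leq\eta$ and the mean of
the numbers $\varphi(w^l)$ is at least $-\eta$. Thus one of the $w^l$, together
with the functions $\psi_{k,l}$, is as required.
\end{proof}

In the second lemma it is important that the coefficients $\mu(\gamma)$ are
complex.

\begin{lemma}\label{lem:strict}
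The norm $N$ is strictly convex on $C(\Delta)$.
\end{lemma}

\begin{proof}
Let $f,h\in C(\Delta)$ be nonzero with $N(f+h)=N(f)+N(h)$. Then
\begin{equation}\label{eq:add}
p_\mu(f+h)=p_\mu(f)+p_\mu(h)
\end{equation}
for every $\mu=\mu_k$, hence for every $\mu\in\ell_1(\Gamma)$ by \eqref{eq:lip}
and homogeneity. Let $\E_n$ denote averaging over the cosets of $U_n$. For $q>n$
let $\nu_q$ be the uniform probability on $U_n\cap\Gamma_q$. Since
$\nu_q*\E_qf=\E_nf$ and $\E_qf\to f$ uniformly, we have $\nu_q*f\to\E_nf$
uniformly, and likewise for $h$. Replacing $\mu$ by $\mu*\nu_q$ in
\eqref{eq:add} and letting $q\to\infty$, we see that \eqref{eq:add} also holds
for the pair $f_n=\E_nf$, $h_n=\E_nh$.

These two functions are determined by their restrictions to $\Gamma_n$. For
$t\in\Gamma_n$, consider
\[
Q_t(\mu)=\operatorname{Im}\big((\mu*f_n)(t)\,\overline{(\mu*h_n)(t)}\big),
\qquad\mu\in\C^{\Gamma_n},
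\]
which is a real polynomial in the real and imaginary parts of $\mu$. Given $\mu$,
choose $t\in\Gamma_n$ at which $|\mu*(f_n+h_n)|$ is maximal. By \eqref{eq:add},
the triangle inequality for the numbers $(\mu*f_n)(t)$ and $(\mu*h_n)(t)$ is an
equality, so $Q_t(\mu)=0$. Thus $\prod_{t\in\Gamma_n}Q_t$ vanishes identically,
and so does one factor $Q_t$. For this $t$, the complex-linear forms
$\mu\mapsto(\mu*f_n)(t)$ and $\mu\mapsto(\mu*h_n)(t)$ are linearly dependent,
since otherwise some $\mu$ would give them the values $i$ and $1$. Their
coefficients are the values of $f_n$ and $h_n$ on $t+\Gamma_n=\Gamma_n$. Hence
$f_n$ and $h_n$ are linearly dependent for every $n$. In the limit, $h=cf$ for
some $c\in\C$. Finally, $|1+c|=1+|c|$ forces $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MLUR}]
Suppose that $N(f)=1$ and $N(f\pm h_m)\to1$. The sequence $(h_m)$ is bounded. The
numbers
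\[
e_m(\mu)=p_\mu(f+h_m)+p_\mu(f-h_m)-2p_\mu(f)
\]
are nonnegative, and $\sum_k\alpha_ke_m(\mu_k)\to0$. So $e_m(\mu_k)\to0$ for each
$k$, and then $e_m(\mu)\to0$ for every $\mu\in\ell_1(\Gamma)$ by \eqref{eq:lip}
and homogeneity. As $2p_\mu(h_m)\leq2p_\mu(f)+e_m(\mu)$, the choice
$\mu=\delta_0-\delta_g$ yields
\begin{equation}\label{eq:equi}
\limsup_m\|h_m-\tau_gh_m\|_\infty\leq\|f-\tau_gf\|_\infty\qquad(g\in\Gamma).
\end{equation}

Assume that $h_m\not\to0$. Passing to a subsequence, we find $\theta>0$ and
points $t_m\to t$ such that $|h_m(t_m)|\geq\theta$ and such that the limit
$H(\gamma)=\lim_mh_m(t_m+\gamma)$ exists for every $\gamma\in\Gamma$. By
\eqref{eq:equi},
\[
|H(\gamma)-H(\gamma+g)|\leq\|f-\tau_gf\|_\infty\qquad(\gamma,g\in\Gamma).
\]
So $H$ is uniformly continuous on $\Gamma$ and extends to an element of
$C(\Delta)$. Put $h=\tau_tH$. Then $h(t+\gamma)=H(\gamma)$ for
$\gamma\in\Gamma$, and in particular $|h(t)|\geq\theta$. For each $k$ and each
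$\gamma\in\Gamma$,
\[
\big(\mu_k*(f\pm h)\big)(t+\gamma)
=\lim_m\big(\mu_k*(f\pm h_m)\big)(t_m+\gamma).
\]
Since $t+\Gamma$ is dense, $p_k(f\pm h)\leq\liminf_mp_k(f\pm h_m)$, and Fatou's
lemma gives $N(f\pm h)\leq1$. By Lemma \ref{lem:strict}, $h=0$, a contradiction.
So $N$ is MLUR.

Now let $Y$ be admissible, with a peaking subspace $W$. Let $x,y\in Y$ with
$N(x)=N(y)=1$, and let $\varphi$ and $\eta$ be as in \eqref{eq:D}. Choose $r$
with $\sum_{k>r}\alpha_k\leq\eta$, and then $n$ such that $\mu_0,\dots,\mu_r$ are
supported in $\Gamma_n$. For $k\leq r$, let $|\mu_k*x|$ and $|\mu_k*y|$ be
maximal at $t_k$ and $s_k$, respectively. For a suitable unimodular $\lambda_k$,
the function $b_k=\lambda_k\tau_{s_k+t_k}y$ satisfies
$|(\mu_k*(x+b_k))(t_k)|=p_k(x)+p_k(y)$. So the open set
\[
O_k=\big\{|\mu_k*(x+b_k)|>p_k(x)+p_k(y)-\eta\big\}
\]
is nonempty. Notice that $p_j(b_k)=p_j(y)$ for all $j$. Apply Lemma
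\ref{lem:graft} with $c_k=b_k-y$, and put
\[
y'=y+w\in Y,\qquad u=\Big(1-\sum_k\psi_k\Big)y+\sum_k\psi_kb_k .
\]
Then $N(y'-u)\leq2\eta$ and $\varphi(y')\geq\varphi(y)-\eta$. As the $\psi_k$ are
$\Gamma_n$-invariant,
\[
\mu_j*u=\Big(1-\sum_k\psi_k\Big)(\mu_j*y)+\sum_k\psi_k\,(\mu_j*b_k)
\qquad(j\leq r).
\]
At each point this is a convex combination, so $p_j(u)\leq p_j(y)$ for $j\leq r$.
In particular $\|u\|_\infty\leq1$, and $N(u)\leq1+\eta$. Evaluating at a point of
$O_j$ where $\psi_j=1$, we also get $p_j(x+u)\geq p_j(x)+p_j(y)-\eta$ for
$j\leq r$. Summing over $j\leq r$ gives $N(x+u)\geq2-4\eta$. Hence $y'$ satisfies
\eqref{eq:D} with $6\eta$ in place of $\eta$.
\end{proof}

\section{A URED norm with the Daugavet property}\label{sec:URED}

The usual way to obtain a URED norm, going back to V.~Zizler \cite{Zi}, is to add
a Hilbertian seminorm $|Tf|$, with $T$ injective, in the $\ell_2$ sense. We shall
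let the Hilbertian term depend on the point of $\Delta$. Fix $0<\eps\leq1$ and
positive numbers $(a_\gamma)_{\gamma\in\Gamma}$ with $a_0=1$ and
$\sum_{\gamma\neq0}a_\gamma\leq\eps$. For a function $f$ on $\Delta$, put
\begin{equation}\label{eq:S}
Sf(t)=\big(a_\gamma f(t+\gamma)\big)_{\gamma\in\Gamma},
\end{equation}
and write $|\cdot|$ for the norm of $\ell_2(\Gamma)$. If $f\in C(\Delta)$, then
$Sf\colon\Delta\to\ell_2(\Gamma)$ is continuous. The formula
\[
R(f)=\max_{t\in\Delta}|Sf(t)|
\]
defines a norm on $C(\Delta)$ with
$\|f\|_\infty\leq R(f)\leq(1+\eps)\|f\|_\infty$.

\begin{theorem}\label{thm:URED}
The space $(C(\Delta),R)$ is URED, and each admissible subspace has the Daugavet
property in the norm $R$.
\end{theorem}

\begin{proof}
Let $z\in C(\Delta)$ be nonzero. Since every coset of $\Gamma$ is dense, $Sz$
vanishes nowhere, and so $\kappa=\min_t|Sz(t)|>0$. Given $f\in C(\Delta)$, the
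parallelogram law at a point where $|Sf|$ is maximal gives
\[
R(f+z)^2+R(f-z)^2\geq2R(f)^2+2\kappa^2 .
\]
Hence $R$ is URED.

Let $Y$ be admissible, let $x,y\in Y$ with $R(x)=R(y)=1$, and let $\varphi$ and
$\eta$ be as in \eqref{eq:D}. Choose $n$ with
$\sum_{\gamma\notin\Gamma_n}a_\gamma\leq\eta$. Apply Lemma \ref{lem:graft} with
$r=0$, $c_0=x-y$ and $O_0=\{|Sx|>1-\eta\}$. Put $\psi=\psi_0$, $y'=y+w$ and
$u=(1-\psi)y+\psi x$. Then $R(y'-u)\leq2\eta$ and
$\varphi(y')\geq\varphi(y)-\eta$. For $t\in\Delta$, the vector
\[
Su(t)-(1-\psi(t))Sy(t)-\psi(t)Sx(t)
\]
has coordinates $a_\gamma(\psi(t+\gamma)-\psi(t))(x-y)(t+\gamma)$. These vanish
for $\gamma\in\Gamma_n$, so its norm is at most $2\eta$. It follows that
$R(u)\leq1+2\eta$. At a point of $O_0$ where $\psi=1$, it also follows that
$|S(x+u)|\geq2-4\eta$. Thus $y'$ satisfies \eqref{eq:D} with $6\eta$ in place of
$\eta$.
\end{proof}

\begin{remark}
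Every URED space has normal structure \cite{DJS,Zi}. So there are spaces with the
Daugavet property in which every bounded convex set with more than one point has
a non-diametral point.
\end{remark}

\section{Uniform algebras and algebras of holomorphic functions}\label{sec:alg}

In this section we transfer the previous results from the Cantor group to the
Shilov boundary of a uniform algebra. The equivalence of (a) and (b) below is
known (see \cite{Wo,We} and the discussion in \cite[Section 2]{Jung}).

\begin{theorem}\label{thm:alg}
For a separable uniform algebra $A$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $A$ has the Daugavet property.
\item The Shilov boundary of $A$ has no isolated points.
\item For every $\eps>0$ there is an MLUR norm $\|\cdot\|_\eps$ on $A$ which has
the Daugavet property and satisfies
$\|\cdot\|\leq\|\cdot\|_\eps\leq(1+\eps)\|\cdot\|$.
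\item The same holds with URED in place of MLUR.
\end{enumerate}
\end{theorem}

\begin{proof}
Regard $A$ as a subalgebra of $C(K)$, where $K$ is its Shilov boundary. As $A$ is
separable, $K$ is metrizable. If $O\subset K$ is nonempty and open, then
$K\setminus O$ is not a boundary. So there are $f\in A$ and $t\in O$ with
$f(t)=\|f\|=1$ and $|f|<1$ on $K\setminus O$. Taking powers of $f$, we see that
$A$ is a peaking subspace of $C(K)$.

(a) $\Rightarrow$ (b): If $t\in K$ is isolated, then $\chi_{\{t\}}\in A$, because
$A$ is peaking and closed. The operator $Tf=-f(t)\chi_{\{t\}}$ has rank one,
while $\|I+T\|\leq1$.

(b) $\Rightarrow$ (c) and (d): Take a continuous surjection of $\Delta$ onto $K$.
By Zorn's lemma, it has a restriction $\pi\colon L\to K$ to a closed set $L$
which is minimal among the closed sets mapped onto $K$. If $O\subset L$ is
nonempty and relatively open, then $O'=K\setminus\pi(L\setminus O)$ is nonempty
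and open, and $\pi^{-1}(O')\subset O$. In particular $L$ has no isolated points,
since $K$ has none. So $L$ is homeomorphic to $\Delta$ by Brouwer's theorem.
Moreover, $f\mapsto f\circ\pi$ maps $A$ isometrically onto a subspace of $C(L)$,
and the inclusion $\pi^{-1}(O')\subset O$ shows that this subspace is peaking.
Now apply Theorems \ref{thm:MLUR} and \ref{thm:URED}.

(c) or (d) $\Rightarrow$ (a): The norms of an operator with respect to
$\|\cdot\|$ and $\|\cdot\|_\eps$ differ by a factor of at most $1+\eps$. Let
$\eps\to0$ in the Daugavet equation.
\end{proof}

\begin{cor}\label{cor:holo}
Let $V$ be a connected open subset of a Banach space, and let $A\neq\C$ be a
separable closed unital subalgebra of $\Ho^\infty(V)$. Then $A$ satisfies (c) and
(d) of Theorem \ref{thm:alg}.
\end{cor}

\begin{proof}
If $t$ were an isolated point of the Shilov boundary, then $\chi_{\{t\}}$ would
be a nonzero idempotent of $A$. As $V$ is connected, it would be the constant
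function $1$. Then the boundary would be $\{t\}$, and $A=\C$.
\end{proof}

For instance, Corollary \ref{cor:holo} covers the following algebras, where $X$
is a nonzero Banach space.
\begin{enumerate}
\item $\A_u(B_X)$ for finite-dimensional $X$, in particular the disc algebra and
the ball and polydisc algebras;
\item the closed algebra generated on $B_X$ by $X^*$ and the constants, when
$X^*$ is separable;
\item the algebra of weak$^*$ uniformly continuous holomorphic functions on
$B_{X^*}$, when $X$ is separable.
\end{enumerate}

\begin{remark}
Separability cannot be dropped from the MLUR statement. Indeed,
$\Ho^\infty(B_X)$ has the Daugavet property \cite[Corollary 2.3]{Jung}, but it
contains $\ell_\infty$, which has no equivalent MLUR norm \cite{HMS}.
\end{remark}

It is known that every separable Banach space containing $C[0,1]$ can be renormed
to have the Daugavet property \cite[Corollary 8.4.12]{KMRW}. We can add rotundity
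to this result. We use Milyutin's theorem that $C[0,1]$ is isomorphic to
$C(\Delta)$, and the theorem of A.~Pe\l czy\'nski \cite{Pe} that a separable
space containing a copy of $C(\Delta)$ contains a complemented copy of it.

\begin{cor}\label{cor:C01}
Let $X$ be a separable real or complex Banach space containing an isomorphic copy
of $C[0,1]$. Then $X$ has an equivalent MLUR norm with the Daugavet property, and
an equivalent URED norm with the Daugavet property.
\end{cor}

\begin{proof}
Since $C(\Delta)$ is isomorphic to its square, the two theorems just quoted show
that $X$ is isomorphic to $X\oplus C(\Delta)$. This holds over either scalar
field, and the complex space $C(\Delta)$ is real-linearly isomorphic to the real
one. Embed $X$ in $C(\Delta)$, define
$Q\colon C(\Delta\times\Delta)\to C(\Delta)$ by $QF(s)=\int F(s,t)\,d\Prob(t)$,
and put $W=\ker Q$ and $Y=Q^{-1}(X)$. Then $Y$ is isomorphic to $X\oplus W$. The
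space $W$ consists of the continuous functions on $\Delta$ with values in a
hyperplane of $C(\Delta)$, and such a hyperplane is isomorphic to $C(\Delta)$. So
$W$ is isomorphic to $C(\Delta)$, and $Y$ is isomorphic to $X$. Finally, the
functions
\[
(s,t)\longmapsto\chi_A(s)\,\frac{\chi_B(t)-\Prob(B)}{1-\Prob(B)},
\]
where $A$ and $B$ are small nonempty clopen sets, show that $W$ is peaking. As
$\Delta\times\Delta$ is homeomorphic to $\Delta$, Theorems \ref{thm:MLUR} and
\ref{thm:URED} apply to $Y$.
\end{proof}

\section{A smooth space which is both MLUR and URED}\label{sec:all}

The two norms constructed so far are different. We now obtain both rotundity
properties, together with G\^ateaux smoothness, in a single space.

\begin{theorem}\label{thm:all}
There is a separable Banach space with the Daugavet property which is smooth,
MLUR and URED, and has the Schur property.
\end{theorem}

We combine two earlier ideas. The first is that a norm on $L_1$ which couples the
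points of an ergodic orbit can be strictly convex and smooth and keep the
Daugavet property; this is due to Dantas, Kaasik and Perreau \cite{DKP}. The
second is the construction of subspaces of $L_1$ whose unit ball is totally
bounded in measure, due to J.~Bourgain and H.~P.~Rosenthal \cite{BR} and adapted
to the Daugavet property by V.~Kadets and D.~Werner \cite{KW}. The asymptotic
midpoint modulus of such subspaces, in the usual norm, was recently computed in
\cite{OAI}. We include all the proofs.

Let $L_1=L_1(\Delta,\Prob)$, and let $\E$ denote the integral. With $S$ as in
\eqref{eq:S}, define
\[
\sigma(f)=\E|Sf|\qquad(f\in L_1).
\]
Then $\|f\|_1\leq\sigma(f)\leq(1+\eps)\|f\|_1$.

\begin{lemma}\label{lem:sigma}
The norm $\sigma$ is smooth and strictly convex on $L_1$. If $(u_m)$ is bounded
in $L_1$ and tends to $0$ in measure, then
\begin{equation}\label{eq:split}
\sigma(f+u_m)-\sigma(u_m)\to\sigma(f)\qquad(f\in L_1).
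\end{equation}
\end{lemma}

\begin{proof}
By Kolmogorov's zero-one law, $\Gamma$-invariant measurable functions are
constant almost everywhere. Let $f\neq0$. The set $\{Sf=0\}$ is
$\Gamma$-invariant and not of full measure, so it is null. The Hilbert space norm
is differentiable off the origin, and so $\sigma$ is G\^ateaux differentiable at
$f$ by dominated convergence. If $\sigma(f+h)=\sigma(f)+\sigma(h)$, then for
almost every $t$ there is a unique $c(t)\geq0$ such that
$h(t+\gamma)=c(t)f(t+\gamma)$ for all $\gamma\in\Gamma$. The function $c$ is
measurable and $\Gamma$-invariant, hence constant. So $\sigma$ is strictly
convex.

For \eqref{eq:split}, notice that $|Su_m|\leq\sum_\gamma a_\gamma|\tau_\gamma
u_m|$. Each term of this series tends to $0$ in measure, and its tails are small
in $L_1$ uniformly in $m$. Thus $|Su_m|\to0$ in measure. As
\[
0\leq|Sf|+|Su_m|-|Sf+Su_m|\leq2\min\{|Sf|,|Su_m|\},
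\]
dominated convergence completes the proof.
\end{proof}

The next lemma is essentially that of \cite{BR}.

\begin{lemma}\label{lem:BR}
For every $0<\theta<1$ there is a random variable $\xi\geq0$ with $\E\xi=1$ and
$\Prob(\xi>\theta)\leq\theta$ which has the following property. If $g$ is a
finite complex linear combination of independent copies of $\xi$, then there is
$c\in\C$ such that
\[
\Prob\big(|g-c|>\theta\|g-\E g\|_1\big)\leq\theta .
\]
\end{lemma}

\begin{proof}
Put $p=1+\theta^2/576$, let $\Prob(\zeta>s)=s^{-p}$ for $s\geq1$, and let
$\xi=\frac{p-1}{p}\zeta$. Then $\E\xi=1$ and
$\Prob(\xi>\theta)\leq(p-1)/\theta\leq\theta$. By homogeneity, we may assume that
$g=\sum_j\beta_j\zeta_j$, where the $\zeta_j$ are independent copies of $\zeta$,
$\beta_j\neq0$ and $\sum_j|\beta_j|^p=1$.

Put $T=4/\theta$, and let $g_T$ be the sum obtained from $g$ by replacing each
term of modulus larger than $T$ by $0$. Then $\Prob(g\neq g_T)\leq T^{-p}$. The
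variance of $g_T$ is at most
\[
\sum_j|\beta_j|^2\int_1^{T/|\beta_j|}ps^{1-p}\,ds
\leq\frac{p}{2-p}\,T^{2-p}\leq3T^{2-p}.
\]
So, for $c=\E g_T$, Chebyshev's inequality gives
$\Prob(|g-c|>T)\leq4T^{-p}\leq\theta$.

It remains to check that $T\leq\theta\|g-\E g\|_1$. Let $(\zeta_j')$ be an
independent copy of $(\zeta_j)$, and put $Z_j=\beta_j(\zeta_j-\zeta_j')$. For
$s\geq1$,
\[
\Prob(|Z_j|>s)\geq\Prob(\zeta_j'\leq2)\,\Prob(\zeta_j>3s/|\beta_j|)
\geq\tfrac12|\beta_j|^p(3s)^{-p}.
\]
By independence,
$\Prob(\max_j|Z_j|>s)\geq1-\exp(-\frac12(3s)^{-p})\geq s^{-p}/36$. L\'evy's
inequality for independent symmetric variables \cite[Proposition 2.3]{LT} says
that $\Prob(\max_j|Z_j|>s)\leq2\Prob(|\sum_jZ_j|>s)$. Therefore
\[
\|g-\E g\|_1\geq\frac12\E\Big|\sum_jZ_j\Big|\geq\frac14\E\max_j|Z_j|
\geq\frac1{144(p-1)}=\frac T\theta . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
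Choose pairwise disjoint infinite sets $I_k\subset\{k+1,k+2,\dots\}$ for
$k\geq1$. Let $\mathcal F_k$ be the $\sigma$-algebra generated by the coordinates
in $I_1\cup\dots\cup I_k$, with $\mathcal F_0$ trivial. Put $\theta_k=2^{-k}$.
Let $\xi_{k,1},\dots,\xi_{k,M_k}$ be independent copies of the variable given by
Lemma \ref{lem:BR} for $\theta_k$, realized as functions of the coordinates in
$I_k$. By the law of large numbers in $L_1$, we can take $M_k$ so large that
\begin{equation}\label{eq:LLN}
\Big\|\frac1{M_k}\sum_{j=1}^{M_k}\xi_{k,j}-1\Big\|_1\leq\theta_k .
\end{equation}
Let $X_0$ be the space of constants. Inductively, choose $y_k\in X_{k-1}$ with
$\sigma(y_k)=1$, and put
\[
X_k=X_{k-1}+\operatorname{span}\{y_k\xi_{k,j}:1\leq j\leq M_k\}.
\]
The space $X_k$ is finite-dimensional and consists of $\mathcal F_k$-measurable
functions. By the usual bookkeeping, we arrange that each member of some
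countable dense subset of the unit sphere of each $X_k$ occurs infinitely often
in $(y_k)$. Let $X$ be the closure of $\bigcup_kX_k$, with the norm $\sigma$. It
is smooth by Lemma \ref{lem:sigma}.

\emph{The Daugavet property.} Let $x\in S_X$, let $\varphi$ be a continuous
real-linear functional on $X$, and let $y$ occur infinitely often in $(y_k)$. Let
$k\to\infty$ along the indices with $y_k=y$. By \eqref{eq:LLN} and independence,
the means of the functions $y\xi_{k,j}$ over $j$ converge to $y$. So we can
select $\xi_k\in\{\xi_{k,1},\dots,\xi_{k,M_k}\}$ such that $u_k=y\xi_k$ satisfies
$\liminf_k\varphi(u_k)\geq\varphi(y)$. The function $\xi_k$ is
$\Gamma_k$-invariant, nonnegative and of mean one, and it is independent of the
family of translates of $y$. Hence $\E(\xi_k|Sy|)=\sigma(y)=1$ and
\[
\E|Su_k-\xi_kSy|\leq2\|y\|_1\sum_{\gamma\notin\Gamma_k}a_\gamma\to0 .
\]
Thus $\sigma(u_k)\to1$. Since $u_k\to0$ in measure, \eqref{eq:split} gives
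$\sigma(x+u_k)\to2$. So \eqref{eq:D} holds with $y'=u_k$ for large $k$.

\emph{Compactness in measure.} Consider the metric $d(u,v)=\E\min\{1,|u-v|\}$ of
convergence in measure. Let $u=e+y_kg\in X_k$, with $e\in X_{k-1}$ and $g$ in the
span of the $\xi_{k,j}$. The conditional expectation of $u$ given
$\mathcal F_{k-1}$ is $e+y_k\E g$, and so
\[
\|y_k\|_1\|g-\E g\|_1=\|y_k(g-\E g)\|_1\leq2\|u\|_1 .
\]
Take $c$ from Lemma \ref{lem:BR} and put $u'=e+cy_k\in X_{k-1}$. The event
$G=\{|g-c|\leq\theta_k\|g-\E g\|_1\}$ has probability at least $1-\theta_k$, and
$\E(\chi_G|u-u'|)\leq2\theta_k\|u\|_1$. Moreover, $G$ is independent of
$\mathcal F_{k-1}$, so $\E(\chi_G|u'|)=\Prob(G)\|u'\|_1$. It follows that
\[
d(u,u')\leq\theta_k(1+2\|u\|_1),\qquad
\|u'\|_1\leq\frac{1+2\theta_k}{1-\theta_k}\|u\|_1 .
\]
Let $C=\prod_k\frac{1+2\theta_k}{1-\theta_k}<\infty$. By iteration, for each $k$,
every $u\in\bigcup_lX_l$ with $\|u\|_1\leq1$ lies within $d$-distance
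$(1+2C)2^{-k}$ of the compact set $\{v\in X_k:\|v\|_1\leq C\}$. So the unit ball
of $X$ is totally bounded for $d$. Consequently, every bounded sequence in $X$
has a subsequence which converges in measure, and the limit belongs to $L_1$ by
Fatou's lemma.

\emph{MLUR.} Let $x,h_m\in X$ with $\sigma(x)=1$ and $\sigma(x\pm h_m)\to1$.
Every subsequence has a further subsequence along which $h_m\to h\in L_1$ in
measure and $\sigma(h_m-h)$ tends to some $\rho\geq0$. By \eqref{eq:split},
$\sigma(x\pm h)=1-\rho$. The triangle inequality gives $\rho=0$, and the strict
convexity of $\sigma$ on $L_1$ gives $h=0$. Hence $\sigma(h_m)\to0$.

\emph{URED.} Let $x_m,z\in X$ with $\sigma(x_m)\to1$ and $\sigma(x_m\pm z)\to1$.
Along a subsequence, $x_m\to x\in L_1$ in measure and $\sigma(x_m-x)\to\rho$. By
\eqref{eq:split}, $\sigma(x\pm z)=1-\rho=\sigma(x)$. So $z=0$, again by strict
convexity on $L_1$.

\emph{The Schur property.} A weakly null sequence in $X$ is uniformly integrable.
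Each of its subsequences has a further subsequence which converges in measure,
hence in norm by Vitali's theorem. The limit must be $0$.
\end{proof}

To see that Theorem \ref{thm:all} is sharp, let us recall the classical rotundity
properties compared by M.~A.~Smith \cite{Sm}. We write R for strict convexity, UR
for uniform rotundity, and LUR and WUR for its local and weak versions. A space
is WLUR if $x,x_m\in S_X$ and $\|x+x_m\|\to2$ imply $x_m\to x$ weakly. It is URWC
(uniformly rotund in weakly compact sets of directions) if $\|x_m\|\to1$,
$\|x_m\pm z_m\|\to1$ and $z_m\to z$ weakly imply $z=0$. It has property H if weak
and norm convergence of sequences agree on the unit sphere. We have LUR
$\Rightarrow$ H, together with the following implications.
\begin{center}
\begin{tikzcd}[row sep=small]
\text{UR}\arrow[r,Rightarrow]\arrow[d,Rightarrow]&
\text{LUR}\arrow[r,Rightarrow]\arrow[d,Rightarrow]&
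\text{MLUR}\arrow[d,Rightarrow]\\
\text{WUR}\arrow[r,Rightarrow]\arrow[d,Rightarrow]&
\text{WLUR}\arrow[r,Rightarrow]&\text{R}\\
\text{URWC}\arrow[rr,Rightarrow]&&\text{URED}\arrow[u,Rightarrow]
\end{tikzcd}
\end{center}

\begin{cor}\label{cor:chart}
A collection of these nine properties is satisfied by some nonzero Banach space
with the Daugavet property if and only if it contains none of UR, LUR, WUR and
WLUR. In that case, the space can be chosen separable and smooth.
\end{cor}

\begin{proof}
The necessity is known \cite{KMMP}, and we recall the argument. Let $X$ have the
Daugavet property, and let $x\in S_X$ and $x^*\in S_{X^*}$ with $x^*(x)=1$. There
are $x_m\in S_X$ with $\operatorname{Re}x^*(x_m)\to-1$ and $\|x+x_m\|\to2$, so
$X$ is not WLUR. Conversely, the space of Theorem \ref{thm:all} is MLUR and URED.
By the Schur property, it is also URWC and has property H.
\end{proof}

\begin{remark}
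We do not know whether $C[0,1]$ has a single equivalent norm with the Daugavet
property which is both MLUR and URED. We also do not know whether the conclusion
of Corollary \ref{cor:C01} holds for every separable space with the Daugavet
property.
\end{remark}

\end{document}
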